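\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MS}{\mathcal{M}_{NSR}}
\newcommand{\MR}{\mathcal{M}_{NR}}
\newcommand{\MB}{\mathcal{M}_{MB}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\csp}{\varphi}
\DeclareMathOperator{\BR}{\mathsf{BR}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{When Is Multiplicative Weights Pareto-Optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner commits to an algorithm for a repeated game, and an optimizer with unknown payoffs best-responds. Arunachaleswaran, Collina and Schneider characterized the Pareto-optimal no-regret algorithms whose asymptotic menu is a polytope. They deduced that Multiplicative Weights is Pareto-dominated in one family of $2\times3$ games.

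We prove that their characterization holds for Multiplicative Weights, and for Follow-the-Perturbed-Leader in general, in almost every game of every size, even though these menus need not be polytopes. It also takes an explicit form. These algorithms are Pareto-optimal exactly when at most two learner actions are best responses to mixtures of the actions used by the optimizer's minimax strategy. In a random $n\times n$ game this is exponentially unlikely.

We also study learners that observe only reward vectors. Answering a question of the same authors, we show that with at least three actions Follow-the-Regularized-Leader is dominated by such a learner. However, up to a null set of games, an improvement of this kind can gain only where the minimax strategy has full support.
\end{abstract}

\section{Introduction}

Suppose an agent is about to run Multiplicative Weights against a strategic opponent whose payoffs it does not know. Could it commit to another algorithm that is never worse and sometimes better?

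Arunachaleswaran, Collina and Schneider \cite{ACS} made this question precise, calling an algorithm \emph{Pareto-optimal} if it admits no such improvement. They describe an algorithm by its \emph{asymptotic menu} $\M$, the convex set of average outcomes that the opponent can induce. Let $\M^-$ be the set of outcomes in $\M$ that are worst for the learner, and let $\MS$ be the menu of the no-swap-regret algorithms. Their main result \cite[Theorem 4.1]{ACS} says that a no-regret menu which is a polytope is Pareto-optimal if and only if $\M^-=\MS^-$.

The polytope hypothesis is a serious obstacle to applying this theorem. For Multiplicative Weights and other forms of Follow-the-Regularized-Leader (FTRL), it is verified in \cite{ACS} for one family of $2\times3$ games. A second limitation is that the dominating algorithm must be told the learner's payoff matrix, which Multiplicative Weights does not need. This paper addresses both points.

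\subsection{Our results and techniques}

\begin{itemize}
\item Our main result removes the polytope hypothesis for Multiplicative Weights and Follow-the-Perturbed-Leader (FTPL) in almost every game (Theorem \ref{thm:main}). It turns the criterion into a condition on the payoff matrix that can be checked by solving one zero-sum game. In particular, these algorithms are dominated in a random $n\times n$ game with probability at least $1-n^2(3/4)^n$ (Corollary \ref{cor:random}).
\item This cannot be proved by verifying the hypothesis of \cite{ACS}. On an open set of $4\times4$ games the relevant menu is not a polytope (Theorem \ref{thm:nonpoly}).
\item In almost every game, the finite-horizon menus of FTRL and FTPL converge (Theorem \ref{thm:menu}). Convergence was left open in \cite[Appendix D]{ACS}.
\item With at least three actions, every FTRL algorithm is dominated by a \emph{game-agnostic} algorithm, one that sees only reward vectors (Theorem \ref{thm:agnostic}). This answers the question that closes \cite[Appendix H]{ACS}. In contrast, if the optimizer is known to have more actions than the learner, then every game-agnostic no-regret algorithm whose menus converge is Pareto-optimal among game-agnostic algorithms (Theorem \ref{thm:rigid}).
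\end{itemize}

The core of the main proof is to find one extreme point $q\in\M^-\setminus\MS$ that is isolated from all other extreme points. We cut any play whose outcome is near $q$ into pieces. We then rebuild each piece that deviates from $q$ as a short play of its own. This shows that the deviation can be doubled, so no other outcome near $q$ is extreme.

\subsection{Takeaways and future directions}

The dominating algorithms are simple. They run the original algorithm, at twice the learning rate, for half of the rounds. Depending on a test, they then either restart it or switch to a no-swap-regret algorithm.

One would like the main theorem for every FTRL regularizer, and we fall short of this. For general regularizers we prove that our condition is sufficient in almost every game, but we prove necessity only when the optimizer has two actions. We make no claim about \cite[Conjecture 4.7]{ACS} for arbitrary menus. We also do not determine whether game-agnostic improvements can gain in games with a fully supported minimax strategy on three or more actions.

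\subsection{Related work}

The closest work is \cite{ACS}. From it we take the model, the mean-based menu, and the idea of improving a menu by deleting a worst extreme point. Later papers compute optimal menus against a prior \cite{ACS2} and extend the Pareto-optimality of no-swap-regret learning to polytope games \cite{ACM}.

The manipulation of mean-based learners was studied in \cite{BMSW}, and the continuous-time trajectories we use come from \cite{DSS}. Optimizing against Multiplicative Weights and other mean-based learners is computationally hard \cite{ADR,SV}, which contrasts with the simplicity of our criterion. For FTPL see \cite{KV}. For the relation between perturbation and regularization, including the classical Gumbel representation of Multiplicative Weights, see \cite{HS}. Our non-polytopal example uses run-length recurrences in the manner of Shapley \cite{Sha}. Giving the optimizer additional actions against a game-agnostic learner is a device from the literature on manipulability; see \cite{ACM} and the references there.

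\section{Model and preliminaries}

The learner's payoffs form a matrix $U=(u_L(i,j))\in[-1,1]^{m\times n}$. Rows are optimizer actions and columns are learner actions. We write $|\cdot|$ for the $\ell_1$ norm and put $U_j(X)=\sum_iX_iU_{ij}$ for $X\in\R^m$. The \emph{gap} of column $j$ at $X$ is $\max_lU_l(X)-U_j(X)$, a $2$-Lipschitz function of $X$. The columns of gap zero \emph{lead} at $X$, and form the set $\BR(X)$. Let $U_{ZS}=\min_{x\in\Delta_m}\max_jU_j(x)$.

\paragraph{Menus and domination.}
In round $t\le T$ the optimizer plays $x_t\in\Delta_m$, and the algorithm $\A$ plays $y_t\in\Delta_n$ as a function of $T$ and $x_1,\dots,x_{t-1}$. The \emph{correlated strategy profile} (CSP) of the play is $\frac1T\sum_tx_t\otimes y_t$. Let $P_T$ be the closure of the set of these CSPs. A \emph{limit menu} of $\A$ is the convex hull of a Hausdorff limit point of $(P_T)$. Its extreme points are therefore limits of CSPs of single plays. If there is only one limit menu, then $\A$ is \emph{consistent} and this is its menu.

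For an optimizer payoff $u$ and a compact set $P$, let $h_P(u)=\max_{\csp\in P}u(\csp)$. As in \cite{ACS}, define
\begin{align*}
V_L(\A,u)&=\lim_{\eps\downarrow0}\liminf_{T\to\infty}\ \max\{u_L(\csp):\csp\in P_T,\ u(\csp)\ge h_{P_T}(u)-\eps\},\\
V_L(\M,u)&=\max\{u_L(\csp):\csp\in\M,\ u(\csp)=h_\M(u)\}.
\end{align*}
Both are invariant under positive scaling of $u$, so we allow all real $u$. They are related by
\begin{equation}\label{eq:inf}
V_L(\A,u)=\inf\{V_L(\M,u):\M\text{ is a limit menu of }\A\}.
\end{equation}
Indeed, along a subsequence with $P_T\to P$, the maximum in the first definition has lower limit at least $V_L(\conv P,u)$. Its upper limit is at most the same maximum taken over $P$, which tends to $V_L(\conv P,u)$ as $\eps\downarrow0$.

An algorithm $\B$ \emph{weakly dominates} $\A$ if $V_L(\B,u)\ge V_L(\A,u)$ for all $u$. It \emph{Pareto-dominates} $\A$ if, in addition, the inequality is strict on a set of positive measure. An algorithm that is not Pareto-dominated is \emph{Pareto-optimal}.

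For $\csp\in\R^{m\times n}$ let $\bar\csp\in\R^m$ be its vector of row sums, and put $\Gamma_j(\csp)=u_L(\csp)-U_j(\bar\csp)$. The no-regret and no-swap-regret menus are
\[
\MR=\{\csp\in\Delta_{mn}:\Gamma_j(\csp)\ge0\text{ for all }j\},\qquad
\MS=\conv\{x\otimes j:x\in\Delta_m,\ j\in\BR(x)\}.
\]
A game is \emph{admissible} if it meets the standing assumptions of \cite{ACS}: it has a unique largest entry, and every column that leads at some $x\in\Delta_m$ leads alone at some $x'\in\Delta_m$. In an admissible game, every limit menu $\M\subseteq\MR$ contains $\MS$ and has $\min_\M u_L=U_{ZS}$ \cite[Lemmas 3.7, 3.8 and 4.3]{ACS}. Its minimizers form the face $\M^-$. Thus $\M^-=\MS^-$ is equivalent to $\M^-\subseteq\MS$.

\paragraph{Classes of learning algorithms.}
A \emph{smoothed leader} plays $y_t=f(\eta_T\sum_{s<t}U(x_s))$, where $\eta_T\to0$, $\eta_TT\to\infty$, and $f:\R^n\to\Delta_n$ has two properties.
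\begin{itemize}
\item[(F1)] $f$ is uniformly continuous, and $f=\nabla\Phi$ with $\Phi(V)-\max_jV_j$ bounded.
\item[(F2)] There is a function $\omega(g)\to0$ as $g\to\infty$ such that the following holds. Suppose $V-V'$ is constant on a set $S$, and in both vectors all coordinates outside $S$ are at least $g$ below the maximum. Then $|f(V)-f(V')|\le\omega(g)$, and $f(V)$ has mass at most $\omega(g)$ outside $S$.
\end{itemize}

For \emph{FTPL}, $f_j(V)$ is the probability that $j$ maximizes $V+\xi$, where the random vector $\xi$ is integrable and has a density. Then (F1) holds with $\Phi(V)=\mathbb E\max_j(V_j+\xi_j)$, and (F2) follows by considering the event $|\xi|<g/2$. Independent Gumbel coordinates give Multiplicative Weights.

For \emph{FTRL}, $f(V)$ maximizes $\langle V,y\rangle-R(y)$ over $\Delta_n$, where $R$ is continuous and strongly convex. Then (F1) holds with $\Phi$ the conjugate of $R$. For (F2), compare \cite[Lemma 5.12]{ACS}. Moving the mass outside $S$ to a best coordinate shows that this mass is $O(1/g)$, and that restricting $y$ to $S$ loses $o(1)$ in the objective. By strong convexity, $f(V)$ is within $o(1)$ of the restricted maximizer, which is the same for $V$ and $V'$.

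\paragraph{Regular and generic games.}
For a set $S$ of columns, we view rows as vectors in $\R^S/\R\one$. A game is \emph{regular} if, for each $S=\BR(x)$ with $x\in\Delta_m$, every element of this space is a nonnegative combination of rows.

A game is \emph{generic} if it has a unique largest entry and, in both $U$ and $U^\top$, any $|S|-1$ or fewer rows are linearly independent in $\R^S/\R\one$, for every $S$. Almost every game is generic. In a generic game,
\begin{equation}\label{eq:span}
\text{if $a\neq0$ and $U(a)$ is constant on $S$, then the rows in $\supp a$ span $\R^S/\R\one$,}
\end{equation}
because there must be at least $|S|$ such rows. Hence generic games are regular. A regular game with a unique largest entry is admissible.

Let $(x^*,y^*)$ be an equilibrium of the zero-sum game defined by a generic $U$, and put $I=\supp x^*$ and $J=\BR(x^*)$. Counting as above gives $|I|\ge|J|\ge|\supp y^*|\ge|I'|\ge|I|$, where $I'$ is the set of rows that are minimal against $y^*$. So $|I|=|J|=:k$, and every minimax strategy is supported on $I$ and equalizes the columns of $J$. By \eqref{eq:span}, the only vectors with these two properties are the multiples of $x^*$. In particular $x^*$ is unique.

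\section{From smoothed leaders to menus}

\subsection{Paths and trajectories}

A \emph{path} is a continuous piecewise linear function $X$ with $X(0)=0$ and $X'(t)\in\Delta_m$. Its length is its duration. A \emph{trajectory} is a path whose segments are each labelled by a column that leads at both ends of the segment, and hence throughout it. A segment with displacement $Z$ and label $j$ contributes $Z\otimes j$ to the \emph{profile} of the trajectory. Let $K$ be the closed convex cone generated by these profiles. The \emph{mean-based menu} of \cite{ACS} is $\MB=K\cap\Delta_{mn}$.

It is convenient to allow one more kind of segment. A \emph{slide} goes from $P$ to $P+z_b+z_c$, where the columns $b,c$ both lead at both ends, and each of $z_b,z_c\ge0$ gives $b$ and $c$ equal payoff. It contributes $z_b\otimes b+z_c\otimes c$. With or without slides, telescoping shows that the profile $\csp$ satisfies
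\begin{equation}\label{eq:gap}
\Gamma_j(\csp)=\text{the gap of $j$ at the end of the trajectory.}
\end{equation}

A trajectory is \emph{strict} if its label leads alone at all but finitely many times. It is \emph{pure} if it has no slides and each segment uses a single row.

\begin{lemma}\label{lem:approx}
In a generic game, profiles of trajectories with slides belong to $K$. The profile of any trajectory is a limit of profiles of strict trajectories, and also of pure ones.
\end{lemma}
\begin{proof}
Consider a slide with $Z=z_b+z_c\ne0$, and let $S$ be the set of columns leading at both ends. By \eqref{eq:span} there is a $v$, supported on $\supp Z$, with $U_b(v)=U_c(v)>U_l(v)$ for all other $l\in S$. For small $\eps$, route the path through $P+\eps Z+\eps^2v$ and $P+(1-\eps)Z+\eps^2v$, and give the two short segments label $b$. On the middle segment exactly $b$ and $c$ lead. It can therefore be replaced by a fine zigzag along $z_b$ with label $b$ and $z_c$ with label $c$.

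For an ordinary segment with label $j$, define $S$ in the same way and choose $v$ with $U_j(v)>U_l(v)$ for all other $l\in S$. Routing the segment through $P+Z/2+\eps v$ makes it strict. A strict trajectory can in turn be replaced by a fine staircase of pure rows, labelled by leading columns. This changes the label on a vanishing fraction of the time.
\end{proof}

\subsection{The menu of a smoothed leader}

For a smoothed leader and $L>0$, let
\[
Q_L=\Big\{\int_0^1X'(t)\otimes f\big(L\,U(X(t))\big)\,dt:\ X\text{ is a path of length }1\Big\}.
\]
Since $f$ is uniformly continuous and $\eta_T\to0$, the Hausdorff distance between $P_T$ and $Q_{\eta_TT}$ tends to zero. By (F1), every $\csp\in Q_L$ satisfies
\begin{equation}\label{eq:zero}
u_L(\csp)=\max_jU_j(\bar\csp)+O(1/L).
\end{equation}
In particular, smoothed leaders are no-regret.

\begin{theorem}\label{thm:menu}
In a regular game $Q_L$ converges as $L\to\infty$, so every smoothed leader is consistent. In a generic game its menu contains $\MB$, and the menu of every FTPL algorithm equals $\MB$.
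\end{theorem}

The proof stretches a path by repeating short blocks of it, while preserving the payoff differences that matter.

\begin{lemma}\label{lem:repeat}
Let $U$ be regular and $0<\eps<1$. There is a $\sigma>0$ such that, for every path $X$ of length $1$, every $\zeta\in\R^n$ with $|\zeta|\le\sigma$ and every integer $N\ge1$, there is a path $\tilde X$ of length between $N$ and $(1+\eps)N$ with the following properties. Apart from an $O(\eps)$ fraction of each path, $X$ is divided into blocks and $\tilde X$ consists of $N$ translated copies of each block. For each block there is a set $S$ such that, at corresponding times, $U(\tilde X)$ and $U(X)+\zeta$ differ by a constant on $S$, and in both vectors all other coordinates are at least $\sigma$ below the maximum.
\end{lemma}
\begin{proof}
By compactness, choose $\sigma_1\le\eps$ so small that, whenever $P\ge0$ and $|P|\ge\eps$, the columns of gap at most $\sigma_1$ at $P$ all lead at a common point of $\Delta_m$. For a large constant $C$ depending on $U$, put $h_r=\sigma_r/10$ and $\sigma_{r+1}=h_rC^{-1/h_r}$. Let $r_0=\lceil n/\eps\rceil$ and $\sigma=\sigma_{r_0+1}$.

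For some $r\le r_0$, the times at which some gap lies in $(\sigma_{r+1},\sigma_r]$ have measure at most $\eps$. Write $h=h_r$, and shift a grid of spacing $h$ so that at most $\eps/h$ grid points are such times. The blocks are the full grid intervals after time $\eps$ that have no such endpoint. Consider a block from $P$ to $P+Z$. The set $S$ of columns with gap at most $\sigma_{r+1}$ is the same at both ends, and all other gaps there exceed $10h$.

Build $\tilde X$ by traversing each interval of the subdivision $N$ times in succession. Before each copy of a block, insert a nonnegative correction that makes the current payoffs differ from $U(P)+\zeta$ by a constant on $S$. Regularity allows this. If the earlier corrections have total length $e$, the first correction for the block has length $O(e+N\sigma_{r+1})$, and each later one has length $O(\sigma_{r+1})$. So all corrections together have length at most $C^{1/h}N\sigma_{r+1}=hN$.

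During the copies $\tilde X$ is within $2hN$ of $NP$, so the gaps outside $S$ are at least $6hN\ge\sigma$. In $U(X)+\zeta$ they are at least $8h-2\sigma\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:menu}]
Let $L'\ge L$. Apply the lemma with $\zeta=0$ and $N=\lfloor L'/L\rfloor$, and truncate or extend $\tilde X$ to length $L'/L$. By (F2), every point of $Q_L$ is within $O(\eps+\omega(\sigma L)+L/L')$ of $Q_{L'}$. Let $L'\to\infty$, then $L\to\infty$, then $\eps\to0$. It follows that any two Hausdorff limit points contain each other, which proves convergence.

By (F2), normalized profiles of strict trajectories lie in the limit. So in a generic game the menu contains $\MB$, by Lemma \ref{lem:approx}.

For FTPL, a point of $Q_L$ is the expectation of the profile obtained by labelling $X$ with a maximizer of $U(X)+\xi/L$, with ties broken by index. With probability tending to one, $|\xi/L|\le\sigma$. In that case the lemma with $N=1$ gives a trajectory whose profile is within $O(\eps)$ of this one. Hence the menu is contained in $\MB$.
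\end{proof}

\subsection{Comparing and improving menus}

The first lemma is a support-function form of \cite[Lemma 4.4]{ACS}.

\begin{lemma}\label{lem:compare}
In an admissible game, let $\M\subseteq\MR$ and $\M'$ be limit menus with $V_L(\M',u)\ge V_L(\M,u)$ for all $u$. Then $\M'\subseteq\M$. If $\M^-\subseteq\MS$, then $\M'=\M$.
\end{lemma}
\begin{proof}
The convex function $t\mapsto h_\M(u+tu_L)$ has right derivative $V_L(\M,u+tu_L)$. So $g(t)=h_\M(u+tu_L)-h_{\M'}(u+tu_L)$ is nonincreasing. The learner's unique best CSP lies in $\MS\subseteq\M$, and the hypothesis for the payoff $u_L$ puts it in $\M'$. Therefore $g(+\infty)=0$ and $g(0)\ge0$. As $u$ is arbitrary, $\M'\subseteq\M$, and hence also $\MS\subseteq\M'$. If $\M^-\subseteq\MS$, the two menus have the same minimum-value set. Then $g(-\infty)=0$, so $g(0)=0$.
\end{proof}

Let $\A$ be a smoothed leader. A \emph{switching algorithm} $\B$ runs $\A$ with rate $2\eta_T$ for $\lfloor T/2\rfloor$ rounds and applies a test to this first half. If the test is \emph{triggered}, $\B$ runs the no-swap-regret algorithm of \cite{BM} for the remaining rounds. Otherwise it restarts $\A$ with rate $2\eta_T$. The CSPs available in a half played by $\A$ are again within $o(1)$ of $Q_{\eta_TT}$ in Hausdorff distance.

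\begin{lemma}\label{lem:switch}
Let $U$ be admissible. Suppose that, along every subsequence on which the menus of $\A$ converge to some $\M$, each extreme point of $\M$ outside $\M^-\cup\MS$ is a limit of CSPs of untriggered first halves. Then $\B$ weakly dominates $\A$.

Suppose also that $\A$ is consistent, and that all first halves with CSP near some extreme point $q\in\M^-\setminus\MS$ are triggered. Then $\B$ Pareto-dominates $\A$.
\end{lemma}
\begin{proof}
Given a limit menu $\M'$ of $\B$, pass to a subsequence on which the menus of $\A$ converge to $\M$. The limits of both halves lie in $\M$, so $\MS\subseteq\M'\subseteq\M$. An untriggered first half can be played twice. So $\M'$ contains the closed convex hull $\M_0$ of $\MS$ and the extreme points of $\M$ outside $\M^-$.

The value $V_L(\M,u)$ is attained at an extreme point. This point either lies in $\M'$ or has the least possible value $U_{ZS}$. In both cases $V_L(\M',u)\ge V_L(\M,u)$, and \eqref{eq:inf} gives weak domination.

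For the second part, let $\M_1$ be the convex hull of all limit points of CSPs of $\B$. If $q\in\M_1$, then by extremality both halves of some sequence of plays converge to $q$. But the first halves are then triggered, so the second halves approach $\MS$, a contradiction.

Hence there is a $u$ with $u(q)>h_{\M_1}(u)$. Put $\ell=u_L-U_{ZS}$. The learner's best CSP lies in $\M_0$, and there $\ell>\ell(q)=0$. By continuity there is a $t>0$ with
\[
h_{\M_1}(u)<h_{\M_0}(u+t\ell)<u(q).
\]
The second inequality gives $V_L(\M,u+t\ell)=U_{ZS}$. In every limit menu of $\B$, a maximizer $\csp$ of $u+t\ell$ satisfies $t\ell(\csp)\ge h_{\M_0}(u+t\ell)-h_{\M_1}(u)>0$. Both inequalities persist in a neighborhood of $u$.
\end{proof}

\section{Characterizing the Pareto-optimality of Multiplicative Weights}

\begin{theorem}\label{thm:main}
For all $m,n$ and almost every $U\in[-1,1]^{m\times n}$, the following holds. Let $\A$ be Multiplicative Weights or any other FTPL algorithm, let $\M$ be its menu, and let $I$ be the support of the minimax strategy. Then the following are equivalent.
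\begin{itemize}
\item[(i)] $\A$ is Pareto-optimal.
\item[(ii)] $\M^-=\MS^-$.
\item[(iii)] At most two learner actions are best responses to mixed strategies supported on $I$.
\end{itemize}
For every smoothed leader, including FTRL, (ii) and (iii) are equivalent and imply (i).
\end{theorem}

Until Section \ref{sec:complete}, we assume that $U$ is generic and that (iii) fails, so $k\ge2$. Two further null sets of games are excluded along the way when $k\ge3$. Implied constants depend only on $U$, and $\Lambda$ denotes a sufficiently large such constant.

\subsection{A worst extreme point with swap regret}\label{sec:q}

We choose distinct columns $b\in J$ and $c$, and a vector $0\le z\le x^*$ in the hyperplane $H=\{X:U_b(X)=U_c(X)\}$. By genericity, $H$ contains no coordinate vector $e_i$. We then put
\[
q=(x^*-z)\otimes b+z\otimes c,\qquad I_b=\supp(x^*-z),\qquad I_c=\supp z,\qquad E=\supp q.
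\]

\emph{If $k=2$}, write $I=\{1,2\}$. The segment from $e_2$ to $e_1$ is divided into best-response intervals, which meet in two-way ties at interior points. Since (iii) fails, we may name the rows and columns so that three consecutive best responses in this direction are $c,b,b'$, with $J=\{b,b'\}$. Write $x^*=z+\lambda e_1$, where $z\in H$ and $\lambda>0$. Then $q$ is the profile of the trajectory $0\to z\to x^*$ with labels $c,b$. This is the construction of \cite[Theorem 5.3]{ACS}.

\emph{If $k\ge3$}, take any distinct $b,c\in J$. The polytope $\{z\in H:0\le z\le x^*\}$ has dimension $k-1\ge2$. Let $z$ be a vertex other than $0$ and $x^*$. At most one coordinate satisfies $0<z_i<x_i^*$.

We exclude the games in which a nonempty proper subsum of $\sum_{i\in I}x_i^*(U_{ib}-U_{ic})$ vanishes, so that exactly one coordinate does. These games form a null set. Indeed, each subsum is a rational function of the $I\times J$ submatrix. It is not identically zero, since one can make $x^*$ uniform and take for the column differences any basis of $\one^\perp$. In this case $q$ is the profile of a slide from $0$ to $x^*$.

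In both cases $q\in\MB$, $I_b\cup I_c=I$, $|I_b\cap I_c|=1$, and $z$ is not a multiple of $x^*$.

\begin{lemma}\label{lem:q}
We have $u_L(q)=U_{ZS}$ and $q\notin\MS$. Every real matrix $\psi$ supported on $E$ with $\Gamma_j(\psi)=0$ for all $j\in J$ is a multiple of $q$. In particular, $q$ is a vertex of $\MR$.
\end{lemma}
\begin{proof}
Since $z\in H$, we have $u_L(q)=U_b(x^*)=U_{ZS}$. If $q$ had no swap regret, both of its columns would earn at least $U_{ZS}$ per unit mass. Then $z/|z|$ would be a minimax strategy, which is false.

The vector $\bar\psi$ is supported on $I$ and equalizes $J$, so it is a multiple of $x^*$. After subtracting a multiple of $q$ we may assume $\bar\psi=0$. Then $\psi=\lambda(e_i\otimes b-e_i\otimes c)$, where $\{i\}=I_b\cap I_c$. Now $u_L(\psi)=0$ forces $\lambda=0$.
\end{proof}

\subsection{Pieces and hosts}

Call a segment or slide \emph{free} if its contribution to the profile is supported on $E$. Consider a pure trajectory $X$ of length $1$ whose profile is within $\beta$ of $q$. The interiors of its free segments are its \emph{free} times. The remaining \emph{stray} times have measure at most $\beta$.

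A \emph{piece} is the restriction of $X$ to a time interval. A \emph{host} for a piece is a trajectory, possibly with slides, that contains a translated copy of the piece with the same labels, is otherwise free, and ends where all of $J$ leads. For the \emph{final} piece, which ends at time $1$, we change the last requirement: each column of $J$ must end with the same gap as at $X(1)$.

\begin{lemma}\label{lem:cut}
For sufficiently small $\beta$, the stray times can be covered by non-overlapping pieces, one of them final, that have hosts of total length $O(\beta^{1/8})$.
\end{lemma}

Before proving this lemma we derive the consequence that we need.

\begin{corollary}\label{cor:isolated}
The point $q$ is isolated among the extreme points of $\MB$.
\end{corollary}
\begin{proof}
Let $\csp$ be the profile of $X$, and let $\csp'\in K$ be the sum of the profiles of the hosts. Then $\csp-\csp'$ is supported on $E$, and $\Gamma_j(\csp-\csp')=0$ for $j\in J$ by \eqref{eq:gap}. Lemma \ref{lem:q} gives $\csp=\csp'+(1-|\csp'|)q$. For small $\beta$ we have $|\csp'|\le1/2$, so $2\csp-q\in\MB$.

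By Lemma \ref{lem:approx}, every extreme point $\csp$ of $\MB$ is a limit of profiles of pure trajectories of length $1$. If it is close to $q$, it therefore also satisfies $2\csp-q\in\MB$. This forces $\csp=q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut} when $k=2$]
Here $I_b=\{1\}$ and $I_c=I$. Any $Y\ge0$ supported on $I$ at which $b$ or $c$ leads is reached from $0$ by free segments. Either go straight with label $c$, or go along $z$ with label $c$ and then along $e_1$ with label $b$.

Next, suppose that $b$ or $c$ leads at a point $Y'\ge0$ with a sufficiently small fraction of its mass outside $I$. Near the cone spanned by $e_1,e_2$, only consecutive best responses can tie, and row $1$ favors the later of the two. So playing row $1$ is a free continuation that reaches a tie between $b$ and $b'$ in time $O(|Y'|)$.

Choose free times $t_0\in[\sqrt\beta,\sqrt\beta+2\beta]$ and $t_1\in[1-2\beta,1]$. The pieces are $[0,t_0]$, $[t_1,1]$, and the maximal stray intervals between them. The first has a host of length $O(\sqrt\beta)$, by the previous paragraph.

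Consider a stray interval of length $\eps\le\beta$. On it, $X/|X|$ stays within $O(\sqrt\beta)$ of one strategy supported on $I$. So all columns that lead on it belong to $S=\BR(y)$ for some $y$ with support $I$, and we may take $S$ to be exactly the set of these columns. Their gaps at its start are at most $2\eps$. By \eqref{eq:span} there is a point $Y=\Lambda\eps y+O(\eps)$, supported on $I$, with the same gaps on $S$ and all other gaps above $2\eps$. One of $b,c$ leads at each end of the interval. Reach $Y$ by free segments, copy the interval, and continue with row $1$. This is a host of length $O(\eps)$.

For the final piece do the same with $S=J$, $y=x^*$ and $\eps$ of order $\beta$, and stop after the copy.
\end{proof}

\subsection{Building hosts when $k\ge3$}

For $p\in\{b,c\}$, let $\bar p$ be the other of the two columns, and let $C_p$ be the cone of nonnegative vectors supported on $I_p$. When $p$ is understood, write $G_l=U_p-U_l$. Free slides have displacements in the cone
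\[
D=(C_b\cap H)+(C_c\cap H).
\]
Since $I_b$ and $I_c$ share one row and that row is not in $H$, counting dimensions gives $\R^I\cap H=(\R^{I_b}\cap H)\oplus(\R^{I_c}\cap H)$. Hence $x^*$ is an interior point of $D$ in $\R^I\cap H$.

This lets us \emph{close} any trajectory that ends at a point $Y$ where $b$ and $c$ both lead. Choose $v\in\R^I$ with $|v|=O(|Y|)$ such that $Y+v$ equalizes $J$. Then $\Lambda|Y|x^*+v\in D$. A free slide with this displacement has length $O(|Y|)$ and ends where all of $J$ leads.

Let $S$ be a set of columns other than $b,c$. There are two ways in which free motion can reach a point where $S$ leads.
\begin{itemize}
\item $S$ is a \emph{wall set} if $S\cup\{b,c\}$ leads at some nonzero $Y=z_b+z_c\in D$.
\item $(p,S)$ has a \emph{detour} if there are $X^-=z_b+z_c\in D$ and $a,a'\in C_p$ such that $S\cup\{p\}$ leads at $Y=X^-+a\ne0$, while $b$ and $c$ both lead at $X^-$ and at $X^+=Y+a'$.
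\end{itemize}

We need to perturb these configurations. Fix the supports of $z_b,z_c,a,a'$. Let $W$ be the linear space of real tuples vanishing off these supports and satisfying $z_b,z_c,a+a'\in H$. Let $P_1,\dots,P_r$ be any of the linear maps $X^-,Y,X^+$ on $W$. Almost every game has the following property, for all of the finitely many such choices.
\begin{itemize}
\item[(T)] If $P_1v,\dots,P_rv$ are linearly independent for some $v\in W$, then those functionals $G_l\circ P_s$ with $l\ne b,c$ that vanish at $v$ are linearly independent on $W$.
\end{itemize}
To see this, fix the columns $b,c$, which determine $W$, and fix a set of pairs $(l,s)$. Regard the numbers $G_l(P_sv)$ as a function of $v$ and of the remaining columns. On the open set where the $P_sv$ are independent, its derivative with respect to those columns is onto. By the parametric transversality theorem \cite[Chapter 2]{GP}, for almost every choice of the columns, zero is a regular value of the resulting function of $v$ on this set. Since that function is linear, this is (T). The exceptional games form a semialgebraic set, so it is null by Fubini's theorem. We assume (T) from now on.

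A \emph{run} on a set of columns is a finite sequence of labelled segments, together with starting payoffs for those columns, such that each label leads among them throughout its segment. Its \emph{size} is the maximum of its length and its starting gaps. Hosts for runs are defined as for non-final pieces.

\begin{lemma}\label{lem:host}
\begin{itemize}
\item[(a)] Let $S$ be a wall set. Consider a run of size $\eps$ on $S\cup\{b,c\}$ that starts with $b$ and $c$ both leading. After a free slide of length $O(\eps)$ from $0$, the run can be copied with the same gaps on $S\cup\{b,c\}$. If it also ends with $b$ and $c$ both leading, it has a host of length $O(\eps)$.
\item[(b)] Suppose $(p,S)$ has a detour and $S$ is not a wall set. Every run of size $\eps$ on $S\cup\{p\}$ that starts and ends with $p$ leading has a host of length $O(\eps)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix one witness for each wall set and each detour, so that the constants are uniform.

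(a) Scale the witness by $\Lambda\eps$. By (T) for the single point $Y$, we can perturb $z_b,z_c$ by $O(\eps)$, within $H$ and within their supports, to set each vanishing gap of a column $l\ne b,c$. Give the columns of $S$ their starting gaps in the run, and give the others gap $2\eps$. For large $\Lambda$ the vectors remain nonnegative, and the gaps that were positive exceed $2\eps$. Slide to $Y$ and copy the run. No other column overtakes during the copy. For the last assertion, close the trajectory.

(b) We have $Y\notin H$, since otherwise $Y\in D$ and $S$ would be a wall set. In particular $a\ne0$. If $X^-$ and $X^+$ are dependent, then $X^-=\lambda X^+$ with $0\le\lambda<1$, and so $X^+=(a+a')/(1-\lambda)\in C_p$. In that case $Y\in C_p$, and we replace $(X^-,a)$ by $(0,Y)$. Since $X^\pm\in H$, the nonzero points among $X^-,Y,X^+$ are now independent.

Perturb $z_b,z_c,a,a'$ within their supports, keeping $z_b,z_c\in H$. The functional $G_{\bar p}(a+a')$ is nonzero on these perturbations and has kernel $W$. By (T), we can prescribe its value together with all the vanishing gaps of columns $l\ne b,c$ at the nonzero points.

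Let $Z$ be the displacement of the run. Scale the witness by $\Lambda\eps$, and perturb it by $O(\eps)$ to arrange the following.
\begin{itemize}
\item The vanishing gaps at $X^-$ still vanish.
\item At $Y$, the columns of $S$ have their starting gaps in the run, and the other vanishing gaps of columns $l\ne p$ become $2\eps$.
\item $X^++Z\in H$, and the gaps that vanished at $X^+$ now vanish at $X^++Z$.
\end{itemize}
For large $\Lambda$, all vectors remain nonnegative and the gaps that were positive exceed $2\eps$. Slide to $X^-$, move to $Y$ with label $p$, copy the run, move along $a'$ to $X^++Z$ with label $p$, and close.
\end{proof}

\subsection{Cutting a trajectory when $k\ge3$}

By Farkas' lemma, an infeasible finite system of linear inequalities remains infeasible when its right-hand sides are relaxed slightly. Only finitely many systems occur below. So for small $\beta$, each one that we satisfy up to an error $o(1)$ has an exact solution. We normalize the systems defining wall sets and detours by $|Y|=1$.

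\begin{proof}[Proof of Lemma \ref{lem:cut} when $k\ge3$]
Put $\rho=\beta^{1/8}$.

\emph{Step 1: the pieces.}
Extend $X$ by a pure row for time $O(\beta)$ until it meets $H$, and count the extension as stray. The path meets $H$ finitely often. These visits divide it into \emph{excursions}, each lying on the \emph{side} $p\in\{b,c\}$ with the larger payoff. During the free times of an excursion on side $p$, the label is $p$ and the row is in $I_p$. Summing the free displacements on each side shows that at every visit $w$,
\begin{equation}\label{eq:visit}
X(w)=z_b+z_c+O(\beta),\qquad z_p\in C_p,\qquad (U_b-U_c)(z_p)=O(\beta).
\end{equation}

Call an excursion $(w,w')$ of length $\alpha$ \emph{clean} if $w'>\rho$ and its stray time is at most $\rho^4\alpha$. In each clean excursion choose free times
\[
s\in[w+\rho^2\alpha,\ w+2\rho^2\alpha],\qquad s'\in[w'-2\rho^2\alpha,\ w'-\rho^2\alpha],
\]
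and call $[s,s']$ its \emph{core}. The intervals that remain in $[0,1]$ after removing the cores are the \emph{junctions}. Our pieces are the junctions and the maximal stray intervals inside cores.

The unclean excursions that end after time $\rho$ have total length $O(\beta/\rho^4)=O(\rho^4)$. So the first junction has length $O(\rho)$, and all the others together have length $O(\rho^2)$.

\emph{Step 2: free directions to and from $H$.}
Let $r$ be a time in the core of a clean excursion $(w,w')$ on side $p$, at which $p$ leads. Let $S$ be a set of columns other than $b,c$. We claim:
\begin{itemize}
\item If the gaps of $S$ at $X(r)$ are at most $\rho(w'-r)$, there is an \emph{exit vector} $a\in C_p$ with $G_{\bar p}(a)<0$ and $G_l(a)>0$ for all $l\in S$.
\item If they are at most $\rho(r-w)$, there is an \emph{entry vector} $a\in C_p$ with $G_{\bar p}(a)>0$ and $G_l(a)<0$ for all $l\in S$.
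\end{itemize}
For the first claim, note that $p$ leads within time $\rho^4\alpha$ of $w'$, so $G_l(X(w'))\ge-2\rho^4\alpha$. Also $G_{\bar p}(X(w'))=0\le G_{\bar p}(X(r))$ and $w'-r\ge\rho^2\alpha$. Hence the normalized free part of $X(w')-X(r)$ satisfies the weak versions of the required inequalities up to $O(\rho)$. So they have an exact nonzero solution in $C_p$. By \eqref{eq:span}, a small perturbation within its support makes them all strict. The second claim follows in the same way from $X(r)-X(w)$. Fix one vector of each kind for every $(p,S)$ that has one.

\emph{Step 3: hosts for junctions.}
Suppose a junction ends at the start $s$ of a core. Take an exit vector for all columns $l\ne b,c$ with gap at most $\rho(w'-s)$. Prolong the junction along it, with label $p$, until $b$ and $c$ tie. This takes time $O(s-w)=O(\rho^2\alpha)$. The gaps of the chosen columns increase, and the other columns $l\ne b,c$ start with gap at least $\rho\alpha/2$. So $p$ keeps the lead.

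Likewise, if a junction begins at the end $s'$ of a core, prolong it backwards along an entry vector until $b$ and $c$ tie. Here we track only payoffs, so the result is a run. All these prolongations are free, and their total length is $O(\rho^2)$.

The prolonged first junction starts at $0$. Closing it gives a host of length $O(\rho)$.

A junction between two cores has length $O(\rho^2)$ and contains a visit $w'>\rho$. Its labels, and also $b$ and $c$, have gaps $O(\rho^2)$ at $X(w')$. Dividing \eqref{eq:visit} by $w'$ shows that its labels other than $b,c$ satisfy the system for a wall set up to $O(\rho)$. So they form a wall set. Each label leads at some time, so the size of the prolonged run is at most twice its length. Lemma \ref{lem:host}(a) gives a host of comparable length.

The final junction stays within $O(\rho^2)$ of $x^*$, so its prolongation is a run on $J$ of size $O(\rho^2)$. The set $J\setminus\{b,c\}$ is a wall set because $x^*\in D$. The first assertion of Lemma \ref{lem:host}(a) gives a host with the required final gaps.

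\emph{Step 4: hosts for stray intervals in cores.}
Let such an interval start at time $r$ and have length $\eps\le\min(\beta,\rho^4\alpha)$. The column $p$ leads at both ends, and $\bar p$ is not a label. Let $S$ be its set of labels other than $p$. Their gaps at $X(r)$ are at most $2\eps$, so Step 2 gives entry and exit vectors for $(p,S)$.

Suppose $S$ is a wall set. View the interval as a run on $S\cup\{b,c\}$, and reset the starting gap of $\bar p$ to $2\eps$. The labels remain valid. Prolong the run backwards along the entry vector and forwards along the exit vector until $b$ and $c$ tie. This takes time $O(\eps)$, and $p$ leads throughout both prolongations. Lemma \ref{lem:host}(a) gives a host of length $O(\eps)$.

Suppose $S$ is not a wall set. Take $z_b,z_c$ from \eqref{eq:visit} at $w$, and let $a,a'$ be the free displacements over $[w,r]$ and $[r,w']$. These satisfy the conditions for a detour up to $O(\beta)$, because $p$ leads within time $O(\beta)$ of both $w$ and $w'$. Since $r\ge\rho^2w'\ge\rho^3$, the error after normalization is $O(\rho^5)$. So $(p,S)$ has a detour, and Lemma \ref{lem:host}(b) gives a host of length $O(\eps)$.

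The hosts of Step 4 have total length $O(\beta)$, and those of Step 3 have total length $O(\rho)$.
\end{proof}

\subsection{Completing the proof}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $\A$ be any smoothed leader. It has a menu $\M\supseteq\MB$ by Theorem \ref{thm:menu}. Lemma \ref{lem:compare} and \eqref{eq:inf} show that (ii) implies (i). If (iii) fails, then $q\in\M^-\setminus\MS$, so (ii) fails.

Suppose (iii) holds. Then $k\le2$, and the best responses to strategies on $I$ are exactly $J$. Let $\csp$ be an extreme point of $\M^-$. It has no regret, so $\bar\csp=x^*$. It is also a limit of points of $Q_L$, and the corresponding paths use rows outside $I$ for time $o(1)$. After any fixed positive time, the columns outside $J$ therefore have gaps bounded away from zero. By (F2), $\csp=\sum_{j\in J}z_j\otimes j$ with each $z_j$ supported on $I$. If $k=1$, this lies in $\MS$. If $J=\{j,j'\}$, the inequality $\Gamma_{j'}(\csp)\ge0$ says $U_j(z_j)\ge U_{j'}(z_j)$. So $j\in\BR(z_j)$, and likewise for $j'$, which again gives $\csp\in\MS$. This proves (ii).

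Finally, let $\A$ be an FTPL algorithm and suppose (iii) fails. Then $\M=\MB$. By Corollary \ref{cor:isolated} there is an $r>0$ such that no other extreme point lies within $2r$ of $q$. Trigger the switching algorithm when the CSP of the first half is within $r$ of $q$. By Lemma \ref{lem:switch}, it Pareto-dominates $\A$.
\end{proof}

\subsection{Implications for random games}

\begin{corollary}\label{cor:random}
Let $n\ge2$, and let the entries of an $n\times n$ game be independent with a common density on $[-1,1]$. With probability at least $1-n^2(3/4)^n$, every FTPL algorithm is Pareto-dominated.
\end{corollary}
\begin{proof}
It suffices to bound the probability that $k\le2$. Let $\mu$ be a median of the entries. If $k\le2$ and $U_{ZS}\ge\mu$, there are two columns in which every row has an entry at least $\mu$. If $k\le2$ and $U_{ZS}\le\mu$, there are two rows in which every column has an entry at most $\mu$. Each event has probability at most $\binom n2(3/4)^n$.
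\end{proof}

\section{The mean-based menu need not be a polytope}

\begin{theorem}\label{thm:nonpoly}
There is a nonempty open set of $4\times4$ games in which $\MB$ is not a polytope.
\end{theorem}
\begin{proof}
Scaling $U$ by a positive constant, or adding a constant to a row, does not change the trajectories. Take indices modulo $4$ and let
\[
(U_{i,i},\ U_{i,i+1},\ U_{i,i+2},\ U_{i,i+3})=(0,\ 1,\ -1,\ -6).
\]
The principal minors of order two are $6$ and $-1$, those of order three are $-37$, and the eigenvalues are $-6$, $4$ and $1\pm7\sqrt{-1}$. So all principal submatrices of order at least two are nonsingular.

We first show that every extreme point $\csp$ of $\MB$ supported on the diagonal satisfies $\csp_{22}\le3\csp_{11}$. Take trajectories whose profiles tend to $\csp$, and let $X$ be a uniform limit of a subsequence of their paths. Then $X(1)=\bar\csp$, and $X_i$ increases only while column $i$ leads. By \eqref{eq:gap}, $\max_jU_j(X(t))=0$ for all $t$. So at almost every time, $X'$ is a null vector of the principal submatrix indexed by $\BR(X)$. Hence almost always a single column leads.

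While $i$ leads alone, row $i$ is played and only column $i+1$ gains. When it catches up it takes over, since rows $i$ and $i+1$ both increase $U_{i+1}-U_i$. Thus the path consists of phases in which columns lead in cyclic order. Let $d_t$ be the duration of phase $t$, in which $t\bmod4$ leads. Following the gap of column $t-1$ gives
\[
d_{t+2}=d_{t+1}+6d_t
\]
for complete phases. There is no first phase, because column $i$ does not lead at $e_i$. The solutions of the recurrence are $A3^t+B(-2)^t$, and positivity as $t\to-\infty$ forces $B=0$. The last phase may be cut short, so always $d_{t+1}\le3d_t$. This proves the inequality.

If $\MB$ were a polytope, checking its vertices would give a constant $C$ with
\begin{equation}\label{eq:poly}
\csp_{22}-3\csp_{11}\le C\sum_{i\ne j}\csp_{ij}\qquad\text{for all }\csp\in K.
\end{equation}
The matrix $U$ is nonsingular and the uniform strategy equalizes its columns. So one segment from $0$ reaches a point where the four gaps are $(0,1,3,0)$. From there, always play the row of the current leader. Then $d_1=1$, $d_2=4$ and $d_{t+1}-3d_t=(-2)^{t-1}$. After phase $4r+2$, the left side of \eqref{eq:poly} is $\sum_{s=0}^r16^s+O(1)$, while the right side is constant. This is a contradiction.

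For a nearby game, first make the diagonal zero by shifting rows. The principal minors remain nonzero. The map $(d_1,d_2)\mapsto(d_5,d_6)$ is a positive matrix with eigenvalues near $81$ and $16$. An orbit that is positive for all past times lies on its leading eigenvector $(1,\lambda)$, and each cycle multiplies $d_2-\lambda d_1$ by the second eigenvalue. The same argument applies with $\lambda$ in place of $3$ in \eqref{eq:poly}.
\end{proof}

\section{Game-agnostic algorithms}

Fix $n$. Following \cite[Appendix H]{ACS}, an algorithm is \emph{game-agnostic} if $y_t$ depends only on $T$ and the reward vectors $U(x_1),\dots,U(x_{t-1})$. It knows neither $U$ nor $m$. We say that $\B$ \emph{globally dominates} $\A$ if it weakly dominates $\A$ in every admissible game with $n$ columns and, for some $m$, Pareto-dominates $\A$ in a set of $m\times n$ games of positive measure.

\subsection{FTRL is dominated by a game-agnostic algorithm}

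\begin{theorem}\label{thm:agnostic}
For $n\ge3$, every smoothed leader $\A$ is globally dominated by a game-agnostic algorithm $\B$. Moreover, $\B$ Pareto-dominates $\A$ in every generic $2\times n$ game in which condition (iii) of Theorem \ref{thm:main} fails. In particular, for $m=2$ all three conditions of that theorem are equivalent for every FTRL algorithm.
\end{theorem}
\begin{proof}
Call a line in $\R^n$ \emph{simple} if the largest coordinate is unique at all but finitely many of its points, its \emph{kinks}, and is attained exactly twice at each kink. Let $\B$ be the switching algorithm with the following trigger. The reward vectors of the first half affinely span a simple line, and some kink nearest to their average minimizes the largest coordinate over that line. This algorithm is game-agnostic.

We verify the first hypothesis of Lemma \ref{lem:switch} in every admissible game. If the rows are not collinear, the optimizer can avoid the trigger by changing its first three moves, which changes the CSP by $o(1)$. If they span a point or a line that is not simple, the test is never triggered.

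Suppose the rows span a simple line. Each of two tied best responses leads alone somewhere, so the game is regular and $Q_L$ converges. Let $\M$ be the menu, and let $\csp$ be an extreme point outside $\M^-\cup\MS$.

We claim, adapting \cite[Lemma 5.6]{ACS}, that $U(\bar\csp)$ is a kink. Suppose instead that $j$ leads alone at $\bar\csp$. Take paths whose points in $Q_L$ tend to $\csp$, and a small $\eps>0$. Along a subsequence, their last $\eps$ units of time contribute $Z\otimes j$ in the limit, with $|Z|=\eps$. Deleting or repeating this portion gives points of $Q_{(1\mp\eps)L}$. So both $\csp\mp Z\otimes j$ lie in the cone over $\M$. Extremality then gives $\csp=\bar\csp\otimes j\in\MS$, a contradiction.

By \eqref{eq:zero}, the largest coordinate at this kink is $u_L(\csp)>U_{ZS}$, so the kink is not a minimizer. Hence first halves with CSP near $\csp$ are untriggered. This proves weak domination.

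Now take a generic $2\times n$ game in which (iii) fails. Its rows span a simple line. Since $k=2$, convexity shows that $U(x^*)$ minimizes the largest coordinate over the whole line. The point $q$ of Section \ref{sec:q} is an extreme point of $\M$ lying in $\M^-\setminus\MS$. It is not a product distribution, so any first half with CSP near $q$ uses two distinct strategies. Its average reward vector is near $U(x^*)$, so it is triggered. Lemma \ref{lem:switch} gives Pareto-domination.

These games have positive measure. They include the generic games near the example of \cite[Section 5.1]{ACS}, with strictly dominated columns added when $n>3$.
\end{proof}

\subsection{Where no game-agnostic improvement is possible}

The gains in Theorem \ref{thm:agnostic} occur in games whose minimax strategy uses every row. This is unavoidable, and not only for smoothed leaders.

\begin{theorem}\label{thm:rigid}
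Let $\A$ be a game-agnostic no-regret algorithm that is consistent in every regular game. Let $\B$ be a game-agnostic algorithm that weakly dominates $\A$ in all admissible games with $m$ or $m+1$ rows. Then there is no positive-measure set of $m\times n$ games with $I\ne[m]$ in which $\B$ Pareto-dominates $\A$.

In particular, if only games with more than $n$ rows are considered, no game-agnostic algorithm globally dominates $\A$.
\end{theorem}
\begin{proof}
Write $\M(U)$ for the menu of $\A$ in a regular game $U$. If $S$ is row-stochastic, then playing $S^\top x_t$ in $U$ produces the same rewards as playing $x_t$ in $SU$. So for any game-agnostic algorithm, $S^\top$ maps its CSPs in $SU$ to CSPs in $U$.

Put $S_\lambda=\lambda\,\mathrm{Id}+(1-\lambda)\one\one^\top/m$ for $\lambda>0$. These matrices satisfy $S_\lambda S_\mu=S_{\lambda\mu}$, and they are stochastic with positive entries when $\lambda<1$.

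Let $U$ be generic with $I\ne[m]$. For $\lambda<1$, form the game $U^+$ by appending the row $U(x^*)$ to $S_\lambda U$. Every best-response set of $U^+$ is one of $U$, and positive spanning is an open condition. So for $\lambda$ near $1$, both $S_\lambda U$ and $U^+$ are regular. They are also admissible, since the entries of the new row are at most $U_{ZS}$, which is below the largest entry of $U$.

A strategy in $U^+$ that puts weight on an old row corresponds to a fully supported strategy in $U$, and hence not to $x^*$. The new row is therefore the unique minimax strategy of $U^+$. Every point of $\M(U^+)^-$ uses only this row and best responses to it, so it has no swap regret. By Lemma \ref{lem:compare}, every limit menu of $\B$ in $U^+$ equals $\M(U^+)$.

Now simulate $S_\lambda U$ in $U^+$, and $U^+$ in $U$. Together with Lemma \ref{lem:compare} in $U$, this shows that every limit menu $\M'$ of $\B$ in $U$ satisfies
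\[
S_\lambda^\top\M(S_\lambda U)\subseteq\M'\subseteq\M(U)\qquad\text{for all $\lambda<1$ near $1$.}
\]
Thus $\B$ can Pareto-dominate $\A$ in $U$ only if $\lambda\mapsto S_\lambda^\top\M(S_\lambda U)$ is discontinuous from the left at $1$.

Along any ray $\{S_\lambda U_0:\lambda>0\}$, the sets $S_\lambda^\top\M(S_\lambda U_0)$ increase with $\lambda$ wherever $S_\lambda U_0$ is a regular game. Each discontinuity is a jump of the support function in some rational direction, so there are only countably many. Since the $S_\lambda$ are invertible, each ray contains only countably many generic games with $I\ne[m]$ in which $\B$ dominates. The map $S_\lambda$ fixes the average row and scales the deviations from it. By Fubini's theorem in polar coordinates, any measurable set of such games is null.

The last statement follows because a generic game has $|I|=|J|\le n$.
\end{proof}

\end{document}
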